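# Bounds on leading-twist suppression in dA scattering at forward rapidities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the forward pion ratio $R_{\rm dAu}$ that hold for every non-negative set of bound-nucleon parton densities. They follow from two-sided estimates of the complete leading-order scattering kernel. At $\sqrt s=200$ GeV and $p_T=1.37$ GeV, with standard free-proton densities and fragmentation functions, we obtain $R^{\pi^0}_{\rm dAu}(\eta=4.0)\ge0.55\,R^{\pi^-}_{\rm dAu}(\eta=2.2)$, isospin effects included. We also show that removing all partons with $x_{\rm Au}<0.008$ still leaves $R^{\pi^0}_{\rm dAu}(\eta=4.0)\ge0.59$, twice the value measured by STAR.

## I. Introduction

Hadron production in dAu collisions at RHIC is increasingly suppressed toward the deuteron direction. BRAHMS observed this for negative hadrons at pseudorapidities $\eta=2.2$ and $3.2$ [1], and STAR found $R_{\rm dAu}\approx0.3$ for neutral pions at $\eta=4$ [2]. Guzey, Strikman and Vogelsang [3] showed that isospin enhances the ratio for negative hadrons by up to a factor of about 1.5. In a next-to-leading order (NLO) calculation with two shadowing models they found at most 15% suppression, and concluded that conventional nuclear parton densities (nPDFs) cannot account for the data.

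That conclusion depends on the nPDFs admitted. The leading-order (LO) fit EPS08 [4] later reproduced the BRAHMS points above $p_T=2$ GeV with much stronger gluon shadowing, although with charge-averaged fragmentation functions. These points were subsequently dropped from the fits; see [5, 6] for the present status. Other authors attribute the suppression to saturation [7] or to energy loss at large Feynman $x$ [8–10]. To our knowledge, every test of the leading-twist explanation so far has used particular models or parametrizations of the nPDFs.

Here we remove this restriction. Our main result is that, *whatever the nPDFs are*, the suppression cannot grow arbitrarily fast with rapidity. At $p_T=1.37$ GeV,

$$R^{\pi^0}_{\rm dAu}(\eta=4.0)\;\ge\;0.55\;R^{\pi^-}_{\rm dAu}(\eta=2.2).\tag{1}$$

Of the gold nucleus we assume only that its bound-proton densities are non-negative and that its bound-neutron densities follow from them by isospin. No functional form, sum rule, smoothness or limit on shadowing is imposed. We work at LO, like [4] but unlike [3], and keep all partonic channels. The kernel inequalities hold at any kinematics, while the numerical constants refer to the input specified below.

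We also answer two related questions:

**(i)** what fraction of the forward cross section must come from moderate or large $x$ in the target?

**(ii)** how much suppression can shadowing of unlimited strength produce?

Section II derives the kernel bounds and answers (i). Section III treats (ii). In Section IV we include isospin, derive Eq. (1) and compare it with data. Section V contains our conclusions.

## II. Kinematics and bounds on the $x$ distribution

We consider a pion with transverse momentum $p_T$ and pseudorapidity $\eta$, produced by a projectile parton $i$ and a target parton $j$ with momentum fractions $x_1$ and $x_2$. Define

$$\xi=\frac{p_Te^{\eta}}{\sqrt s},\qquad \zeta=\frac{p_Te^{-\eta}}{\sqrt s},\qquad a=\frac{\xi}{x_1},\qquad b=\frac{\zeta}{x_2}.$$

At LO the fragmentation variable is $z=a+b$. With $v=a/z$, $y=1-v$ and $w=vy$, the partonic invariants are $\hat s=p_T^2/(z^2w)$, $\hat t=-y\hat s$ and $\hat u=-v\hat s$. We write

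$$\frac{d\hat\sigma^c_{ij}}{d\hat t}=\frac{9\pi\alpha_s^2}{2\hat s^2w^2}\,C_iC_j\,W^c_{ij}(v),\qquad C_g=1,\quad C_q=\tfrac49,$$

where $c$ is the fragmenting parton. The invariant cross section is the integral of $f_if_jD_c(z)(\pi z)^{-1}d\hat\sigma/d\hat t$ over $x_1$ and $x_2$. As in [3], the scales are fixed by the pion's $p_T$. Dropping the factor $9\alpha_s^2/(2p_T^4)$, the cross section per nucleon pair is

$$\sigma=\sum_jC_j\int dx_2\,f_j(x_2)\,K_j(\zeta/x_2),\tag{2}$$

$$K_j(b)=\sum_{i,c}C_i\int_\xi^{1-b}\frac{da}{a}\,F_i(\xi/a)\,z^3D_c(z)\,W^c_{ij}(v).\tag{3}$$

Here $F_i=xf_i$, and $K_j=0$ for $b\ge1-\xi$. The kernel $K_j$ is non-negative and independent of the target. Any pointwise bound on it therefore applies to all nPDFs at once.

Table 1 gives the standard matrix elements [11] for three flavors, in terms of

$$V(v)=\tfrac12v^2(1+v^2),\qquad T(v)=V(v)+\tfrac29v(1-v)^2(1+v^2),$$
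$$J=\tfrac12w^2(1-2w),\qquad Y=w(1-2w)(1-\tfrac94w).$$

*Table 1. The functions $W^c_{ij}$.*

| $ij$ | $c=i$ | other $c$ |
|---|---|---|
| $qq'$ | $V(v)$ | $V(y)$ for $c=j$ |
| $qq$ | $V(v)+V(y)-w/3$ | none |
| $q\bar q$ | $V(v)+J+wv^3/3$ | $V(y)+J+wy^3/3$ for $c=j$; $J$ for each of four other (anti)quarks; $4Y/3$ for $g$ |
| $qg$, $gq$ | $T(v)$ | $T(y)$ for $c=j$ |
| $gg$ | $(1-w)^3$ | $Y/27$ for each of six (anti)quarks |

Since $V(v)\ge v^3$ and $1-w\ge v$, we have $W^i_{ij}\ge v^3$ in every channel except $qq$. In that channel, with $t=y/v$,

$$\frac{W}{v^3}-1=t^3+\frac{t^2}{1+t}-\frac{t(1+t)}3\;\ge\;\frac{2t^2-t}3\;\ge\;-\frac1{24}.$$

We therefore separate from Eq. (3) the part with $W^c_{ij}=v^3\delta_{ci}$,

$$\mathcal E_i(b)=C_i\int_\xi^{1-b}da\,a^2F_i(\xi/a)\,D_i(a+b).$$

All remaining terms are non-negative, apart from the $qq$ interference. Hence

$$\sum_i\mathcal E_i-\tfrac1{24}\mathcal E_j\;\le\;K_j\;\le\;\sum_i\mathcal E_i+\Delta_j,\tag{4}$$

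$$\Delta_j=\sum_iC_i\int_\xi^{1-b}\frac{da}a\,F_i(\xi/a)\,\Big[\max_c z^3D_c(z)\Big]H_{ij}.$$

The subtraction in Eq. (4) is absent for $j=g$. The function $H_{ij}$ is $\sum_cW^c_{ij}-v^3$, with the negative $qq$ interference omitted.

**The remainder.** Using $v^3+y^3=1-3w$, one finds $H_{ij}=y^3+\lambda_1w+\lambda_2w^2$. Table 2 lists the coefficients. It also lists linear functions $r_0+r_1y$ that bound the polynomial $vH_{ij}$ from above on $0\le y\le1$.

*Table 2. Coefficients of $H_{ij}$ and three upper bounds on $vH_{ij}$.*

| channel | $\lambda_1$ | $\lambda_2$ | bound A | bound B | bound C |
|---|---|---|---|---|---|
| $gg$ | 2/9 | 37/18 | $0.39y$ | $0.052+0.225y$ | 0.157 |
| $qg$, $gq$ | 2/9 | 11/9 | $0.31y$ | $0.052+0.225y$ | 0.137 |
| $qq'$, $qq$ | 0 | 1 | $0.31y$ | $0.052+0.225y$ | 0.137 |
| $q\bar q$ | 5/3 | −8/3 | $5y/3$ | | |
| mean of $qq'$ and $q\bar q$ | 5/6 | −5/6 | $5y/6$ | $0.052+0.225y$ | 0.148 |

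Let $M_0$ and $M_1$ be the maxima of $z^3D_c$ and $z^4D_c$ over $z$ and $c$. If $vH\le r_0+r_1y$, then $H\le(r_0z+r_1b)\,x_1/\xi$. It follows that

$$\Delta_j(b)\le\frac1\xi\sum_i\big(r_0^{ij}M_1+r_1^{ij}M_0\,b\big)P_i(X),\tag{5}$$

where

$$X=\frac{\xi}{1-b},\qquad P_i(X)=C_i\int_X^1dx\,F_i(x).$$

**The main term.** Introduce the forward spectrum

$$S_i(X)=C_i\int_X^1dz\,z^2D_i(z)\,F_i(X/z),\qquad S=\sum_iS_i,$$

so that $K_j(0)=S(\xi)$ for every $j$. Let $\langle\cdots\rangle_X$ denote the average with this integrand as weight.

Take $D_i\propto z^{-\alpha_i}(1-z)^{\beta_i}$ with $\alpha_i\ge0$, and substitute $a=(1-b)z'$ in $\mathcal E_i$. Then $1-z=(1-b)(1-z')$ and $z/z'=1+b(1/z'-1)$, which gives the exact relation

$$\mathcal E_i(b)=(1-b)^{3+\beta_i}\,S_i(X)\,\Big\langle\big[1+b(1/z'-1)\big]^{-\alpha_i}\Big\rangle_X.\tag{6}$$

The average is at most one. By Jensen's inequality it is at least $(1+b\tau_i)^{-\alpha_i}\ge(1-b)^{\alpha_i\tau_i}$, where $\tau_i=\langle1/z'-1\rangle_X$. The power form is not essential. The upper bound needs only that $D_i/(1-z)^{\beta_i}$ be non-increasing, and the lower bound only that $z^{\alpha_i}D_i/(1-z)^{\beta_i}$ be non-decreasing.

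Suppose further that $\ln F_i$ is concave in $\ln x$ for $x\ge\xi$, as $\ln D_i$ is in $\ln z$. Increasing $X$ then shifts the weight toward larger $z'$, so $\tau_i(X)\le\tau_i(\xi)$. Also, $\ln S_i$ is concave in $\ln X$, because convolution preserves log-concavity [12]. It thus lies below its tangent at $\xi$, of slope $-n_i$, and above its chord from $\xi$ to any $X_1$, of slope $-\bar n_i$. Since $\xi/X=1-b$, we obtain

$$S_i(\xi)(1-b)^{\Gamma_i}\le\mathcal E_i(b)\le S_i(\xi)(1-b)^{\gamma_i},\tag{7}$$

$$\gamma_i=3+\beta_i+n_i,\qquad\Gamma_i=3+\beta_i+\bar n_i+\alpha_i\tau_i(\xi).$$

The upper bound holds for all $b$, and the lower one for $X\le X_1$.

**Input.** We now choose $\sqrt s=200$ GeV and $p_T=1.37$ GeV, which is one of the STAR bins. The two points of interest are

- $\xi_1=1/16$, with $\eta=2.21$ and $\zeta_1=7.51\times10^{-4}$;
- $\xi_2=3/8$, with $\eta=4.00$ and $\zeta_2=\zeta_1/6$.

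We use the CTEQ6M proton densities [13], as in [3], and the LO KKP fragmentation functions [14]. Both are taken at their input scales, 1.3 GeV and $\sqrt2$ GeV. These are close to $p_T$, and there the functions are known in closed form. The densities are $xf=A_0x^{A_1}(1-x)^{A_2}e^{A_3x}(1+e^{A_4}x)^{A_5}$, with $s=\bar s=0.2(\bar u+\bar d)$ and

| | $A_0$ | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $A_5$ |
|---|---|---|---|---|---|---|
| $u_v$ | 1.7199 | 0.5526 | 2.9009 | −2.3502 | 1.6123 | 1.5917 |
| $d_v$ | 1.4473 | 0.6160 | 4.9670 | −0.8408 | 0.4031 | 3 |
| $g$ | 30.4571 | 0.5100 | 2.3823 | 4.3945 | 2.3550 | −3 |
| $\bar u+\bar d$ | 0.0616 | −0.2990 | 7.7170 | −0.5283 | 4.7539 | 0.6137 |

Up to a common factor $1/2$, which we drop throughout, the $\pi^0$ fragmentation functions are

$$D_g=6.05\,z^{-0.714}(1-z)^{2.92},\quad D_\ell=0.546\,z^{-1.47}(1-z)^{1.02},\quad D_s=22.3\,z^{0.127}(1-z)^{6.14}.$$

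Here $\ell$ stands for $u,\bar u,d,\bar d$. These functions give $M_0<0.171$ and $M_1<0.083$, both set by the gluon.

Let $F_\ell$ be the sum of the four light densities. For Section IV we also define $F_-=2x(d_v+\bar u+\bar d)$, to be paired with $D_\ell$. Differentiating the closed forms shows that $F_g$, $F_\ell$ and $F_-$ have the required concavity for $x\ge1/16$.

The target enters mainly through the combination $G=F_g+\frac49\sum_{q,\bar q}F_q$ of Combridge and Maxwell [15]. Only one-dimensional integrals of explicit functions are now needed. We evaluated them by hand with the trapezoidal and Simpson rules, to an estimated accuracy better than 1%. The results are in Table 3, where $P_q$ is summed over all quarks and antiquarks.

*Table 3. Numerical input.*

| $\xi$ | $X_1$ | $i$ | $S_i(\xi)$ | $S_i(X_1)$ | $n_i$ | $\tau_i$ | $\gamma_i$ | $\Gamma_i$ |
|---|---|---|---|---|---|---|---|---|
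| 1/16 | $2^{-7/2}$ | $g$ | 0.1646 | 0.1098 | 1.07 | 1.52 | 6.99 | 8.18 |
| | | $\ell$ | 0.0689 | | 0.22 | | 4.24 | |
| | | $-$ | 0.0517 | 0.0439 | | 1.43 | | 6.60 |
| 3/8 | 1/2 | $g$ | 0.00541 | 0.00131 | 3.89 | 0.63 | 9.81 | 11.30 |
| | | $\ell$ | 0.00825 | 0.00235 | 3.38 | 0.39 | 7.40 | 8.96 |

| $X$ | 1/16 | $2^{-7/2}$ | 1/8 | $2^{-5/2}$ | 1/4 | 3/8 |
|---|---|---|---|---|---|---|
| $P_g$ | 0.270 | 0.228 | 0.182 | 0.137 | 0.093 | 0.049 |
| $P_q$ | 0.231 | 0.215 | 0.192 | 0.160 | 0.119 | 0.063 |

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $G(2^{-k})$ | 0.36 | 1.00 | 1.69 | 2.44 | 2.91 | 2.89 | 2.53 | 2.09 | 1.71 | 1.44 | 1.29 | 1.25 |

Strange projectile quarks give $S_s(\xi_1)=0.0013$ and a negligible $S_s(\xi_2)<10^{-6}$. We omit them from lower bounds. In upper bounds we may take $\gamma_s=5$, since $F_s$ and $D_s/(1-z)^2$ both decrease above $1/16$. The totals are $S(\xi_1)=0.2348$ and $S(\xi_2)=0.01366$.

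**The kernel at $\eta=4$.** In Eq. (4) the affected flavor contributes at most $\mathcal E_\ell$ for a proton projectile. For a deuteron, which we treat as $(p+n)/2$, it contributes at most $\mathcal E_\ell/2$. The gluon and light-quark shares of $S(\xi_2)$ are 0.396 and 0.604, and the weighted mean of the $\Gamma_i$ is 9.9. The inequality of arithmetic and geometric means then gives, for every $j$,

$$K_j(b)\ge\kappa\,S(\xi_2)\,(1-b)^{10}\qquad(b\le\tfrac14),\tag{8}$$

with $\kappa=0.97$ for the proton and $\kappa=0.98$ for the deuteron.

We also need an upper bound on the $pp$ cross section. By Eq. (7), the main term contributes to $\sigma/S(\xi_2)$ at most

$$\int\frac{dx}x\,G(x)\big[0.39(1-b)^{9.8}+0.61(1-b)^{7.3}\big]=11.33,\qquad b=\zeta_2/x.$$

For the remainder we use bound A. A given projectile quark annihilates on only one target flavor, whose $F_j$ is below 0.83 in the allowed range $x\ge2\times10^{-4}$. Since $(\frac53-0.31)\cdot\frac49\cdot0.83<0.51$, the remainder contributes at most

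$$\frac{M_0}{\xi_2S(\xi_2)}\int db\,\Big\{G(\zeta_2/b)\big[0.39P_g(X)+0.31P_q(X)\big]+0.51P_q(X)\Big\}.$$

The integrals $\int db\,P_i(X)=C_i\int_{\xi_2}^1dx\,(1-\xi_2/x)F_i$ equal 0.0126 for gluons and 0.0143 for quarks. We write $G\le1.45+(G-1.45)_+$, where $\int db\,(G-1.45)_+<0.06$. The expression is then below

$$33.4\,(1.45\times0.0094+0.06\times0.039+0.0073)<0.78.$$

Adding the two parts,

$$\sigma^{\pi^0}_{pp}(\eta=4.0)\le12.2\,S(\xi_2).\tag{9}$$

Equations (8) and (9) answer question (i). The color-weighted number of partons above $x_0$ is

$$N(x_0)=\int_{x_0}\frac{dx}x\,G(x).$$

For the proton it equals 8.73 at $x_0=2^{-7}\approx0.008$ and 6.84 at $x_0=2^{-6}\approx0.016$. The share of the $pp$ cross section from $x_2>x_0$ is at least $0.97(1-\zeta_2/x_0)^{10}N(x_0)/12.2$, which is 59% and 50% respectively. In the same way, $\int dx\,G\,(1-b)^{10}=0.65$ gives $\langle x_2\rangle\ge0.05$.

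Broad $x_2$ distributions were found numerically in [3, 16]. They arise because the kernel tends to a constant as $b\to0$, so that forward production counts all target partons above a threshold.

## III. Limits on nuclear shadowing of arbitrary strength

Now let the target be a gold nucleus, with arbitrary non-negative densities per nucleon. Define $\rho(x_0)=N_{\rm Au}(x_0)/N_p(x_0)$. In Eq. (2) we discard the non-negative contribution from $x_2<x_0$ and apply Eq. (8) to the rest. With Eq. (9), for any $x_0\ge4\zeta_2$,

$$R^{\pi^0}_{\rm dAu}(\eta=4.0)\ge\frac{0.98}{12.2}\Big(1-\frac{\zeta_2}{x_0}\Big)^{10}N_p(x_0)\,\rho(x_0).$$

In particular,

$$R^{\pi^0}_{\rm dAu}(\eta=4.0)\ge0.59\,\rho(2^{-7}),\qquad R^{\pi^0}_{\rm dAu}(\eta=4.0)\ge0.50\,\rho(2^{-6}).\tag{10}$$

These bounds hold even if the nucleus contains no partons at all below $x_0$.

The STAR ratio, averaged over $30<E_\pi<55$ GeV where $\langle p_T\rangle\approx1.3$ GeV, is 0.286, as quoted in [9]. The systematic errors are 8–16% on the $pp$ spectrum and 10–22% on the dAu spectrum [2]. At the central value, Eq. (10) requires $\rho(2^{-7})\le0.49$. Half of the color-weighted partons with $x>0.008$ would have to be missing. This is the region in which nuclear data show moderate shadowing followed by antishadowing [5, 6].

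A higher-order correction that depends only on $p_T$ and $\eta$ cancels in the ratio. If the corrections multiply the proton and deuteron kernels by positive factors whose largest and smallest values differ by a factor $\Lambda$, Eq. (10) weakens by at most $\Lambda$. With $\rho\approx1$, reaching the STAR value would need $\Lambda\gtrsim2$.

This argument still uses outside information on $\rho$. We next replace that information by a second measurement.

## IV. Isospin and the comparison of two rapidities

As is standard in global fits [6], we write

$$f^{\rm Au}_j=\frac ZA\,f^{p/A}_j+\Big(1-\frac ZA\Big)f^{p/A}_{j'}.$$

Here $j'$ is the image of $j$ under $u\leftrightarrow d$, and the $f^{p/A}_j\ge0$ are arbitrary. The deuteron is invariant under this exchange, while $\pi^-$ turns into $\pi^+$. Displaying the fragmentation functions as an argument of the kernel, we thus have $K_{j'}[D^{\pi^-}]=K_j[D^{\pi^+}]$. By linearity,

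$$\sigma^{\pi^-}_{\rm dAu}=\sum_jC_j\int dx_2\,f^{p/A}_j\,K_j[\tilde D],\qquad\tilde D=\frac ZA\,D^{\pi^-}+\Big(1-\frac ZA\Big)D^{\pi^+}.\tag{11}$$

The same formula holds for $\pi^0$ with $D^{\pi^0}=(D^{\pi^+}+D^{\pi^-})/2$ in place of $\tilde D$. Positivity of $D^{\pi^\pm}$ gives $|\tilde D_c-D_c^{\pi^0}|\le\delta\,D_c^{\pi^0}$, where $\delta=1-2Z/A=0.198$. At any kinematics and for all nPDFs, therefore,

$$(1-\delta)\,I\;\le\;\frac{R^{\pi^-}_{\rm dAu}}{R^{\pi^0}_{\rm dAu}}\;\le\;(1+\delta)\,I,\qquad I=\frac{\sigma^{\pi^0}_{pp}}{\sigma^{\pi^-}_{pp}}.\tag{12}$$

The factor $I$ is the enhancement identified in [3]. Where it reaches 1.5, no choice of nPDFs can reduce it below 1.2.

**The dAu kernel at $\eta=2.2$.** We now bound $K_j[\tilde D]$ from above. No knowledge of the separate $\pi^+$ and $\pi^-$ fragmentation functions is needed, for three reasons.

1. In the deuteron $F_u=F_d$, and $\tilde D_u+\tilde D_d=2D_\ell$. The same holds for antiquarks, and $\tilde D=D^{\pi^0}$ for gluons and strange quarks. Hence $\sum_i\mathcal E_i$ is the same as for $\pi^0$.
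2. The maxima of $(1+\delta)z^3D_\ell$ and $(1+\delta)z^4D_\ell$ are 0.118 and 0.078. Hence $M_0$ and $M_1$ are unchanged.
3. No single flavor makes up more than half of the deuteron's quark density, and $H_{q\bar q}\ge H_{qq'}$. Hence the last row of Table 2 applies to all quark projectiles on any quark or antiquark target.

Equations (4) and (7) give

$$\frac{K_j[\tilde D](b)}{S(\xi_1)}\le U(b)\equiv0.70(1-b)^{6.9}+0.30(1-b)^{4.2}+d(b),$$

where $d(b)$ is any upper bound on $\Delta_j/S(\xi_1)$ valid for all $j$.

Table 4 gives such a $d(b)$ on seven intervals that cover the support of the kernel. Each entry comes from Eq. (5), with the larger of the results for gluon and quark targets. We use $P_i(1/16)$ in the first three rows and the value of $P_i$ at the left endpoint in the others. For example, the third entry is

$$\frac{16\times0.083}{0.2348}\,(0.157\times0.270+0.137\times0.231)<0.42.$$

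*Table 4. The bound $d(b)$, and $Q(b)=U(b)/(1-b/6)^{10}$ at the two ends of each interval. The last four intervals begin at $X=2^{-7/2},\,2^{-3},\,2^{-5/2},\,2^{-2}$.*

| range of $b$ | bound used | $d(b)$ | $Q$, left | $Q$, right |
|---|---|---|---|---|
| 0 – 0.075 | A | $3.3b$ | 1 | 0.99 |
| 0.075 – 0.2 | B | $0.15+1.32b$ | 0.99 | 0.96 |
| 0.2 – 0.293 | C | 0.42 | 0.97 | 0.91 |
| 0.293 – 0.5 | C | 0.37 | 0.83 | 0.94 |
| 0.5 – 0.646 | C | 0.312 | 0.80 | 0.99 |
| 0.646 – 0.75 | C | 0.25 | 0.80 | 0.95 |
| 0.75 – 15/16 | C | 0.18 | 0.69 | 0.98 |

It suffices to check the endpoints, because $Q$ is convex on each interval. The term $d(b)(1-b/6)^{-10}$ is a product of non-negative, non-decreasing convex functions. For $\psi=(1-b)^n(1-b/6)^{-10}$, put $r=(1-b)/(6-b)\le1/6$. Then

$$(1-b)^2\,\psi''/\psi=(n-10r)^2-n+10r^2>0\qquad\text{for }n\ge4.$$

Thus $U(b)\le(1-b/6)^{10}$ on the whole support.

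At fixed $x_2$, the argument of the kernel at $\eta=4.0$ is $b/6$. This is below $1/4$ wherever the kernel at $\eta=2.2$ is non-zero. Comparison with Eq. (8) yields

$$\frac{K_j[D^{\pi^0}]}{S(\xi_2)}\bigg|_{\eta=4.0}\;\ge\;0.98\,\frac{K_j[\tilde D]}{S(\xi_1)}\bigg|_{\eta=2.2}\qquad\text{for every }j\text{ and every }x_2.\tag{13}$$

Multiplying by $C_jf_j^{p/A}\ge0$, integrating and summing, we find

$$\frac{\sigma^{\pi^0}_{\rm dAu}(\eta=4.0)}{S(\xi_2)}\ge0.98\,\frac{\sigma^{\pi^-}_{\rm dAu}(\eta=2.2)}{S(\xi_1)}.\tag{14}$$

The nPDFs have dropped out.

**The $pp$ reference.** It remains to bound $\sigma^{\pi^-}_{pp}$ from below. This is where the isospin enhancement enters. For $\pi^-$ one has $D_d=D_{\bar u}$ and $D_u=D_{\bar d}$, and these two functions add up to $2D_\ell$. Since $u_v\ge d_v$ in the proton,

$$\sum_{i=u,\bar u,d,\bar d}F_iD_i^{\pi^-}\;\ge\;2(F_d+F_{\bar u})D_\ell=F_-D_\ell.$$

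For $b\le0.293$, Eqs. (4) and (7) then give

$$K_j\ge0.1646\,(1-b)^{8.18}+\tfrac{23}{24}\,0.0517\,(1-b)^{6.60}\ge0.214\,(1-b)^8.$$

The last step again uses the inequality of means. Over this range $\int(dx/x)\,G\,(1-\zeta_1/x)^8=7.63$, so that

$$\sigma^{\pi^-}_{pp}(\eta=2.2)\ge1.63>6.9\,S(\xi_1).\tag{15}$$

Combining Eqs. (9), (14) and (15),

$$R^{\pi^0}_{\rm dAu}(4.0)\ge\frac{0.98\times6.9}{12.2}\,R^{\pi^-}_{\rm dAu}(2.2)\ge0.55\,R^{\pi^-}_{\rm dAu}(2.2),$$

which is Eq. (1).

The kernel inequality (13) involves the free-nucleon densities only at $x\ge1/16$. The poorly known small-$x$ gluon of the proton enters only through Eqs. (9) and (15). As a check, suppose it is raised so that $G=3$ for all $x<2^{-6}$, which more than doubles $G$ below $x=10^{-3}$. The number 12.2 becomes 14.3 and 7.63 becomes 7.92, so the constant falls only to 0.49.

**Comparison with data.** With the STAR value 0.286, Eq. (1) requires $R^{\pi^-}_{\rm dAu}(2.2)\le0.52$. The BRAHMS ratio is more than twice the STAR ratio already at $\eta=3.2$, as noted in [10], and it rises toward smaller $\eta$ [1]. The central values therefore violate the bound.

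Two qualifications apply. First, we have identified the $h^-$ ratio with the $\pi^-$ ratio, which neglects any difference in the nuclear effects on kaons and antiprotons. Second, the BRAHMS systematic error is up to 15%. For an approximate value of 0.7–0.8 at $\eta=2.2$ (see Fig. 2 of [1]; we have not used tabulated data), the conflict amounts to about two standard deviations. It is thus a tension rather than a decisive exclusion. The conflict with Eq. (10) is larger and involves neutral pions only, but it relies on knowledge of $\rho$.

## V. Conclusions and outlook

We have bounded the complete LO kernel for inclusive pion production from both sides, and have used the bounds to eliminate the nuclear parton densities from the problem. The shadowing argument of [3], made there for two models, extends in the form of Eq. (10) to shadowing of any strength and shape. The isospin enhancement survives for all nPDFs within the limits of Eq. (12). Equation (1) relates two measurable ratios directly, so that no refit of non-negative nPDFs, however flexible, can evade it within this framework.

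Our constants are conservative, and they refer to one transverse momentum and one choice of free-nucleon input. We have not established the bounds at NLO. The method carries over whenever the kernels remain non-negative and satisfy an inequality like Eq. (13), and checking this requires no nuclear input. At such low $p_T$, a violation could also reflect power corrections in the $pp$ reference. The bounds do not constrain saturation or energy-loss mechanisms [7–10], for which Eq. (2) does not hold.

A measurement of identified pions at $\eta\approx2$ and $\eta\approx4$ in a single experiment, with a common normalization, would remove the hadron-species assumption and much of the systematic error. It would test leading-twist factorization in nuclei without any fit of nuclear parton densities.
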